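# A short proof of McKay's theorem on characteristic classes of holomorphic Cartan geometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** McKay proved that the ring of characteristic classes of a holomorphic Cartan geometry on a compact Kähler manifold is a quotient of the ring of characteristic forms of its model. We prove this by computing each class twice, with a connection and with its complex conjugate. When the form of the model vanishes, the two representatives have no bidegree in common, so the class is zero. We also show that if the group of the model is linear algebraic, then a relation need only hold in the cohomology of the model.

## 1. Introduction

Gunning [Gu] and Kobayashi and Ochiai [KO] found relations among the Chern classes of a compact Kähler manifold with a holomorphic projective connection. McKay [M1, Theorem 1] extended these to Cartan geometries $E\to M$ modelled on a complex homogeneous space $G/P$: every relation among the characteristic forms of the model holds among the characteristic classes of $E$.

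**Known proofs.** I know of two. Both start from a smooth reduction of $E$ to a reductive subgroup $R\subset P$, on which one component of the Cartan connection is an ordinary connection.

1. The original proof [M1, §§5–6] constructs an almost complex structure on the reduction and proves it integrable, which makes the reduction a holomorphic $R$-bundle. It then constructs Singer's compatible connection [Si] to show that the characteristic classes have type $(k,k)$. Finally it compares the $(k,k)$-parts of the characteristic forms with the model.

2. McKay's later treatment [M2, §3], extended to $G$-structures in [M3], is the simplest I know. It assumes a decomposition $P=R\ltimes N$ into closed subgroups and forms the holomorphic $R$-bundle $E/N$. It transports the connection to $E/N$, checks that it has type $(1,0)$ there, and identifies the $(1,1)$-part of its curvature with the Atiyah class. This gives relations in Dolbeault cohomology. The theorem then follows from Atiyah's comparison of Dolbeault and topological characteristic classes on compact Kähler manifolds [At].

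Each proof thus builds a second holomorphic bundle and applies a theorem about characteristic classes of holomorphic bundles.

**What is new.** The proof in §3 removes both steps. We reduce $E$ to a compact group. The transition functions are then real, so the complex conjugate of a connection is again a connection, and counting bidegrees finishes the proof. We need no integrability argument, Singer connection, Atiyah class or Dolbeault cohomology. Nor do we assume that characteristic classes have type $(k,k)$; that comes out of the same count. The only global inputs are smooth reduction of structure group, the smooth Chern–Weil theorem and the Hodge decomposition, all of which the earlier proofs also need.

The connection we use is McKay's, as is the observation that the Cartan curvature contributes only $(2,0)$-terms. The count resembles the one in Bott's vanishing theorem [Bt], and comparing the Hodge filtration with its conjugate is a standard device. We do not reprove the further results of [M2] on Dolbeault cohomology of non-Kähler manifolds.

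Sections 4 and 5 are not needed for the main proof. Section 4 extends a strengthening for parabolic models [M1, §8] to all linear algebraic $G$. Section 5 shows that compactness of $M$, and the extra hypothesis on $G$ in §4, cannot be dropped.

## 2. The statement

### The model

Let $G$ be a complex Lie group and $P$ a closed complex subgroup. Lie algebras are denoted by fraktur letters. We work under the standing hypotheses of [M1, §§4–5], where $R$ is called $LA$:

* $R\subset P$ is a complex reductive subgroup, the complexification of a maximal compact subgroup $K$ of $P$. Thus $\mathfrak r=\mathfrak k\otimes\mathbb C$, and $P/K$ is contractible.
* There is a decomposition of $R$-modules $\mathfrak g=\mathfrak m\oplus\mathfrak r\oplus\mathfrak n$, with $\mathfrak p=\mathfrak r\oplus\mathfrak n$ and $\mathfrak n$ a subalgebra.

McKay also assumes that $\mathfrak n$ is nilpotent, which we do not need.

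Let $\rho:\mathfrak g\to\mathfrak r$ be the projection, which is $R$-equivariant. Define $\beta\in\Lambda^2\mathfrak g^*\otimes\mathfrak r$ by
$$\beta(x,y)=[\rho x,\rho y]-\rho[x,y].$$
Since $\mathfrak n$ is an $R$-stable subalgebra, it is an ideal of $\mathfrak p$. So $\rho|_{\mathfrak p}$ is a homomorphism, that is,
$$\beta(\mathfrak p,\mathfrak p)=0. \tag{1}$$

For a 1-form $\alpha$ with values in a Lie algebra, write $F(\alpha)=d\alpha+\frac12[\alpha,\alpha]$, where $\frac12[\alpha,\alpha](v,w)=[\alpha(v),\alpha(w)]$. If $\alpha$ is $\mathfrak g$-valued, write $\alpha^*$ for substitution of $\alpha$ into alternating forms on $\mathfrak g$. For example, $(\alpha^*\beta)(v,w)=\beta(\alpha(v),\alpha(w))$. The definition of $\beta$ gives
$$F(\rho\alpha)=\rho F(\alpha)+\alpha^*\beta. \tag{2}$$

Let $I$ be the graded ring of $R$-invariant complex polynomials on $\mathfrak r$. The *characteristic form of the model* attached to $f\in I$ is the form $f\big(F(\rho(g^{-1}dg))\big)$ on $G$. Since $F(g^{-1}dg)=0$, equation (2) identifies it with the left-invariant form $f(\beta)\in\Lambda^{\mathrm{even}}\mathfrak g^*$. The *ring of characteristic forms of the model* is $\{f(\beta):f\in I\}$.

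### The geometry

A *holomorphic Cartan geometry* modelled on $G/P$ is a holomorphic principal $P$-bundle $E\to M$ with a holomorphic $\mathfrak g$-valued 1-form $\omega$ such that:

* $r_p^*\omega=\mathrm{Ad}(p^{-1})\,\omega$ for $p\in P$;
* $\omega$ takes the value $x$ on the vector field generated by $x\in\mathfrak p$;
* $\omega$ maps each tangent space of $E$ isomorphically to $\mathfrak g$.

The first two conditions give the usual gauge formulas. For a smooth local section $\sigma$ of $E$ and a smooth $P$-valued function $h$,
$$(\sigma h)^*\omega=\mathrm{Ad}(h^{-1})\,\sigma^*\omega+h^{-1}dh,\qquad F\big((\sigma h)^*\omega\big)=\mathrm{Ad}(h^{-1})\,F(\sigma^*\omega). \tag{3}$$

Since $P/K$ is contractible, $E$ has a smooth $K$-reduction $Q\subset E$, unique up to homotopy. A connection on the $R$-bundle $Q\times_KR$ amounts to an $\mathfrak r$-valued 1-form $A_s$ for each smooth local section $s$ of $Q$, such that
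$$A_{sh}=\mathrm{Ad}(h^{-1})A_s+h^{-1}dh\qquad\text{for smooth $K$-valued }h. \tag{4}$$

By the Chern–Weil theorem [KN, Ch. XII, §1], the forms $f(F(A_s))$ glue to a closed form on $M$. Its class $c_E(f)\in H^*(M,\mathbb C)$ does not depend on the connection, and $c_E$ is a ring morphism. The *ring of characteristic classes of the geometry* is $c_E(I)$. It contains the Chern classes of $E\times_PW$ for every holomorphic $P$-module $W$, in particular those of $TM=E\times_P(\mathfrak g/\mathfrak p)$.

**Theorem 1 (McKay).** *For every holomorphic Cartan geometry modelled on $G/P$ on a compact Kähler manifold $M$, the rule*
$$f(\beta)\longmapsto c_E(f),\qquad f\in I,$$
*is a well-defined surjective morphism of graded rings, from the ring of characteristic forms of the model to the ring of characteristic classes of the geometry.*

## 3. The proof

A form of type $(a,b)$ is said to have *holomorphic degree* $a$. A bound on the holomorphic degree of a general form is a bound for all of its nonzero components. We use the Kähler hypothesis only through the following fact.

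> **(H)** On a compact Kähler manifold, a de Rham class is zero if it has one representative of holomorphic degree $>k$ and another of holomorphic degree $\le k$.

Indeed, the two representatives have the same harmonic part, and harmonic projection preserves type [GH, Ch. 0, §§6–7].

**Proof of Theorem 1.** The maps $f\mapsto f(\beta)$ and $f\mapsto c_E(f)$ are ring morphisms from $I$ onto the two rings, and both double degrees. So it suffices to show that $f(\beta)=0$ implies $c_E(f)=0$ when $f$ is homogeneous, say of degree $k$.

*Two connections.* For each local section $s$ of $Q$, put $\alpha=s^*\omega$ and $A=\rho\alpha$. By (3) and the equivariance of $\rho$, the forms $A$ satisfy (4). Let $\bar A$ be the conjugate of $A$ in $\mathfrak r=\mathfrak k\otimes\mathbb C$. Conjugation fixes $\mathfrak k$, commutes with $\mathrm{Ad}(K)$ and preserves brackets. Hence the forms $\bar A$ also satisfy (4), and $F(\bar A)=\overline{F(A)}$. Therefore
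$$f\big(F(A)\big)\quad\text{and}\quad f\big(\overline{F(A)}\big)\quad\text{both represent }c_E(f).$$

*Types.* Locally $s=\sigma h$, where $\sigma$ is a holomorphic section of $E$ and $h$ is smooth and $P$-valued. The 1-form $\sigma^*\omega$ is holomorphic. So by (3), $F(\alpha)$ has type $(2,0)$, and $\alpha^{0,1}=(h^{-1}dh)^{0,1}$ takes values in $\mathfrak p$. By (1), $(\alpha^*\beta)^{0,2}=(\alpha^{0,1})^*\beta=0$. Thus in
$$F(A)=\rho F(\alpha)+\alpha^*\beta$$
the first summand has holomorphic degree $2$, and the second has holomorphic degree $\ge1$.

*The count.* Expand $f(F(A))$ in these two summands. The part that does not involve the first summand is $f(\alpha^*\beta)=\alpha^*(f(\beta))=0$. Every other term has holomorphic degree at least $2+(k-1)>k$. On the other hand, $\overline{F(A)}$ has only types $(1,1)$ and $(0,2)$, so $f\big(\overline{F(A)}\big)$ has holomorphic degree $\le k$. By (H), $c_E(f)=0$. ∎

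**Remarks.**

1. Without the assumption $f(\beta)=0$, the two representatives have holomorphic degrees $\ge k$ and $\le k$. So $c_E(f)$ has type $(k,k)$. This is the fact for which [M1] needs the holomorphic structure on the reduction and Singer's connection.

2. We never used that $\omega$ is an isomorphism on tangent spaces. The theorem therefore holds for the branched and generalized Cartan geometries of Biswas and Dumitrescu [BD].

3. Fact (H) says that the Hodge filtration and its conjugate meet trivially in complementary degrees. This holds on every compact complex manifold satisfying the $\partial\bar\partial$-lemma [DGMS, §5], so the theorem holds there too.

## 4. From forms to classes

The model $G\to G/P$ is itself a Cartan geometry, with classes $c_G(f)\in H^*(G/P,\mathbb C)$. If $f(\beta)=0$ then $c_G(f)=0$, by (2). For algebraic $G$, this weaker condition is enough.

**Theorem 2.** *In the setting of Theorem 1, suppose that $G$ is a complex linear algebraic group. Then $c_G(f)=0$ implies $c_E(f)=0$.*

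McKay gives this for semisimple $G$ and parabolic $P$ [M1, §8]. The proof below combines Atiyah's principle that a holomorphic connection forces characteristic classes to vanish [At] with the following classical result.

> **H. Cartan's theorem** ([Ca]; see also [GHV, Chs. X–XI]). Let $K\subset U$ be compact connected Lie groups, with rings of invariant polynomials $I(K)$ and $I(U)$. Let $u_1,\dots,u_l$ be algebraically independent homogeneous generators of $I(U)$. Then $H^*(U/K,\mathbb C)$ is the cohomology of the differential graded algebra $I(K)\otimes\Lambda(y_1,\dots,y_l)$, where $d=0$ on $I(K)$ and $dy_j=u_j|_{\mathfrak k}$. The Chern–Weil map of $U\to U/K$ is induced by $f\mapsto f\otimes1$.

Since $d$ lowers the exterior degree by one, the kernel of this Chern–Weil map is the ideal generated by the $u_j|_{\mathfrak k}$. We identify the invariant polynomials of a compact group with those of its complexification, so that $I(K)=I$.

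**Proof of Theorem 2.** The finite cover $E/P^0\to M$ is compact Kähler and carries a geometry modelled on $G^0/P^0$. Pullback to it is injective on complex cohomology. By naturality of characteristic classes, we may therefore assume that $G$ and $P$ are connected. Then $K$ is connected too.

Choose a maximal compact subgroup $U\supset K$ of $G$; it is connected. We have $G=S\ltimes V$, where $S$ is the complexification of $U$ and $V$ is the unipotent radical. The projection $\pi:\mathfrak g\to\mathfrak s$ is an $S$-equivariant Lie algebra homomorphism.

The bundle $U\to U/K$ is a $K$-reduction of the pullback of $G\to G/P$ along $U/K\to G/P$. So if $c_G(f)=0$, Cartan's theorem puts $f$ in the ideal generated by the $u_j|_{\mathfrak r}$. It remains to show that $c_E(u|_{\mathfrak r})=0$ for each $S$-invariant homogeneous polynomial $u$ of degree $k>0$.

In the notation of §3, both $\pi\alpha$ and $\bar A$ define connections on $Q\times_KS$. The first has curvature $\pi F(\alpha)$. Hence $c_E(u|_{\mathfrak r})$ is represented by $u(\pi F(\alpha))$, of type $(2k,0)$, and by $u\big(\overline{F(A)}\big)$, of holomorphic degree $\le k$. By (H), it is zero. ∎

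If $G$ is connected semisimple and $P$ is parabolic, then $c_G$ is surjective [Bo]. Theorem 2 then gives a ring morphism $H^*(G/P,\mathbb C)\to H^*(M,\mathbb C)$ taking the Chern classes of $G/P$ to those of $M$. For $G/P=\mathbb P^n$ this is Gunning's relation
$$c_k(M)=\binom{n+1}{k}\left(\frac{c_1(M)}{n+1}\right)^k.$$

## 5. Two examples

**Theorem 1 needs compactness.** In [M1], compactness appears in the abstract and is implicit in the statement of the theorem. To see that it is needed, let $M$ be the complement in $\mathbb P^1\times\mathbb P^1$ of a smooth curve $C$ of bidegree $(1,2)$. Since $C$ is ample, $M$ is affine, hence Kähler and Stein. So $TM$ has a holomorphic connection, which is a Cartan geometry modelled on affine space. For this model $\beta=0$.

However, by the Gysin sequence, the kernel of $H^2(\mathbb P^1\times\mathbb P^1,\mathbb C)\to H^2(M,\mathbb C)$ is spanned by the class $(1,2)$. So $c_1(M)$, the restriction of the class $(2,2)$, is nonzero.

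**Theorem 2 fails for general $G$.** Let $G=\mathbb C\times\mathbb C\times\mathbb C^*$ be the Heisenberg group with product
$$(x,y,t)(x',y',t')=(x+x',\ y+y',\ tt'e^{2\pi i\,yx'}).$$
Let $P=\{x=0\}\cong\mathbb C\times\mathbb C^*$ and $R=\mathbb C^*$. The model $G/P=\mathbb C$ is contractible, so $c_G$ vanishes in positive degrees.

The elements $(1,0,1)$ and $(i,1,1)$ commute and generate a group $\Gamma\cong\mathbb Z^2$. The bundle $E=\Gamma\backslash G$, with the Maurer–Cartan form, is a Cartan geometry on the elliptic curve $\mathbb C/(\mathbb Z+i\mathbb Z)$. The line bundle associated to the character $t$ of $P$ is the quotient of $\mathbb C\times\mathbb C$ by
$$(x,v)\mapsto(x+1,v),\qquad (x,v)\mapsto(x+i,\ e^{2\pi ix}v).$$
Up to a constant, these multipliers are inverse to those of the Jacobi theta function, so the bundle has degree $-1$. Hence $c_E$ does not vanish in positive degrees. In the generality of Theorem 1, characteristic forms of the model cannot be replaced by its characteristic classes.
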